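\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}

\begin{center}
{\bf\LARGE Biembedding Cycle Systems\\[1ex] of All Lengths on Surfaces}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two cycle decompositions of $K_n$ are biembedded if they are the two color classes of faces in an embedding of $K_n$. Let $n$ be large and odd, and let $t$ be any divisor of $\binom n2$ with $3\le t\le n$. We show that every cycle decomposition of $K_n$ is biembedded with some $t$-cycle system. (For $t=3$ we assume that the given decomposition has no 4-cycles; some restriction is necessary.) The surface can always be nonorientable, and it can be orientable exactly when Euler's formula allows. For large $n$ this determines all $s$ and $t$ for which an $s$-cycle system and a $t$-cycle system can be biembedded. We also show that a large complete graph has an orientable embedding in which every face is a $t$-cycle whenever Euler's formula allows. This includes embeddings with Hamilton cycle faces for all large $n\equiv2,3\pmod 4$.
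\end{abstract}

\section{Introduction}

We ask which cycle decompositions of a complete graph can bound faces on a surface. A {\em $t$-cycle system} of order $n$ is a partition of $E(K_n)$ into $t$-cycles. For $3\le t\le n$ one exists if and only if $n$ is odd and $t$ divides $\binom n2$ \cite{AG,S}. Two cycle decompositions are {\em biembedded} if they are the boundaries of the black and of the white faces in a face 2-colored embedding of $K_n$.

Archdeacon \cite{A} introduced Heffter arrays in order to biembed an $s$-cycle system with a $t$-cycle system. That construction produces cyclic systems, and it requires $n\equiv1\pmod{2\operatorname{lcm}(s,t)}$ and $n>2st$. We solve the underlying existence problem for all large $n$, with no restriction on $s$ and $t$. Moreover, one color class may be given in advance.

\begin{theorem}\label{main}
There is an $n_0$ with the following property. Let $n\ge n_0$, let $\A$ be a decomposition of $K_n$ into cycles, and let $t$ be a divisor of $\binom n2$ with $3\le t\le n$. If $t=3$, suppose that $\A$ contains no 4-cycle. Then $\A$ is biembedded with a $t$-cycle system in a nonorientable surface. It is biembedded with a $t$-cycle system in an orientable surface if and only if
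$$n-\binom n2+|\A|+\frac1t\binom n2\quad\text{is even.}$$
\end{theorem}

The cycles of $\A$ may have different lengths, and $n_0$ does not depend on $t$. Section \ref{conclusion} shows that the hypothesis for $t=3$ cannot simply be dropped. Taking $\A$ to be an $s$-cycle system, with the roles exchanged when $(s,t)=(4,3)$, gives the following.

\begin{corollary}\label{spectrum}
Let $n\ge n_0$ and $3\le s,t\le n$. There is a nonorientable biembedding of an $s$-cycle system and a $t$-cycle system of order $n$ if and only if $n$ is odd and both $s$ and $t$ divide $\binom n2$. There is an orientable one if and only if, in addition, $n-\binom n2(1-\frac1s-\frac1t)$ is even.
\end{corollary}

For example, every large Steiner triple system is biembedded with a Hamilton decomposition and also with another Steiner triple system. Both can be done orientably when $n\equiv3,7\pmod{12}$. Our method also applies to embeddings that are not face 2-colorable.

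\begin{theorem}\label{gonal}
Let $n$ be sufficiently large and $3\le t\le n$. Then $K_n$ has an orientable embedding in which every face is bounded by a $t$-cycle if and only if $t$ divides $n(n-1)$ and $n-\binom n2+n(n-1)/t$ is even.
\end{theorem}

For $s=t=3$, Corollary \ref{spectrum} is due to Ringel and Youngs \cite{R,Y} and to Grannell and Korzhik \cite{GK}; see the survey \cite{GG}. Heffter arrays have supplied the case $s=3$, $n=6t+1$ \cite{DM} and various families with $s=t$ \cite{CDY,PD}. McCourt \cite{M} treated infinitely many orders with $s=3$ and $t=n$, and Ellingham and Stephens \cite{ES} settled the nonorientable case $s=t=n$. Theorem \ref{gonal} is part of the Map Color Theorem when $t=3$ \cite{R}. It is also known for $t=4$ \cite{L}, for certain orders when $4\mid t$ \cite{GM}, and for certain orders when $t=n$ (see \cite{ESc}). All of these results construct special systems. For an arbitrary prescribed system, the closest work completes it to an embedding with one or two further faces, whose boundaries are long closed trails. This was done for Steiner triple systems in \cite{GGS,GMS}, and for all circuit decompositions of dense graphs by Ellingham and Ellis-Monaghan \cite{EE}.

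Our proof directs the cycles of $\A$ at random and decomposes the resulting tournament into directed $t$-cycles. Section \ref{tools} collects the tools. Section \ref{decomp} proves a decomposition theorem for all $t$, starting from theorems of Keevash and Staden \cite{KS} and of K\"uhn and Osthus \cite{KO}. A decomposition gives only a pseudosurface, and Section \ref{pinch} shows how to choose one without pinch points. Sections \ref{orientable} and \ref{nonorientable} deduce the orientable and nonorientable results, and Section \ref{conclusion} lists what remains open.

\section{Transition systems and quasirandom digraphs}\label{tools}

Paths and cycles in digraphs are directed. An {\em oriented graph} is a digraph with no 2-cycles. A digraph is {\em Eulerian} if indegree equals outdegree at each vertex; we call the common value the {\em degree} $d(v)$. It is {\em balanced} if, in addition, any two degrees differ by at most one. We write $e(H)$ for the number of arcs of $H$ and $\Delta(H)$ for its largest indegree or outdegree.

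\subsection{Links}

A {\em transition system} of an Eulerian digraph $D$ is a permutation $\beta$ of the arcs such that $\beta e$ starts where $e$ ends. The pairs $(e,\beta e)$ are its {\em corners}. Its orbits are closed trails, and $|\beta|$ denotes their number. We regard a decomposition into cycles as a transition system.

Let $\omega$ be a second transition system. Then $\pi=\beta^{-1}\omega$ permutes the arcs entering each vertex $v$. Its cycles on these arcs are the {\em link cycles} at $v$, and $\ell(v)$ is their number. Attach a black disc along each trail of $\beta$ and a white disc along each trail of $\omega$. The link cycles record how the discs close up around the vertices, so we obtain a surface exactly when $\ell(v)=1$ for all $v$. The surface is orientable, as one sees by reversing the black discs. Comparing the signs of the three permutations gives
\begin{equation}\label{parity}
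\sum_v\ell(v)\equiv e(D)+|\beta|+|\omega|\pmod 2.
\end{equation}

We build $\omega$ in stages. Suppose it is so far a transition system of an Eulerian subdigraph $L$, so that $\pi$ is a partial map. Call $\omega$ {\em open} if $\pi$ has no cycle. Call $e\in L$ {\em isolated} if $\beta e,\beta^{-1}e\notin L$. A corner of $\omega$ that contains an isolated arc lies on no cycle of $\pi$.

An open $\omega$ {\em induces} a transition system $\beta'$ of $D-L$. Each $e\notin L$ is the last term of a maximal $\pi$-path $e_0,\dots,e$, and we put $\beta'e=\beta e_0$. If $\omega'$ is a transition system of an Eulerian subdigraph of $D-L$, then contracting these paths matches the link cycles of $(\beta,\omega\cup\omega')$ with those of $(\beta',\omega')$.

The next lemma is a special case of a theorem of Cohn and Lempel \cite{CL}.

\begin{lemma}\label{cross}
Let a cycle of a permutation $\pi$ contain $g_1,\dots,g_k,g_1',\dots,g_k'$ in this order. In $\pi\circ\prod_i(g_i\,g_i')$ the elements of this cycle form one cycle if $k$ is even and two if $k$ is odd.
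\end{lemma}

\begin{proof}
Label the $2k$ elements in order by $\mathbb Z_{2k}$. The new permutation leads from $x$ to the next labeled element $x+k+1$, and $\gcd(k+1,2k)=\gcd(k+1,2)$.
\end{proof}

\subsection{Quasirandomness}

Since our theorems concern large $n$, it suffices to treat a sequence of instances with $n\to\infty$. Passing to a subsequence, we assume throughout that $t/n\to p\in[0,1]$, and that $t$ either is constant or tends to infinity. We write $a\ll b$ if the constant $a$ is sufficiently small in terms of $b$ and the constants already fixed. Random choices are analyzed with the inequalities of Chernoff, Hoeffding, Azuma and McDiarmid, followed by a union bound.

For disjoint vertex sets $S^+,S^-$ with union $S$, let $N(S^+,S^-)$ be the set of vertices that are outneighbors of all of $S^+$ and inneighbors of all of $S^-$. An oriented graph $Q$ on an $n$-set $V$ is {\em $(\alpha,C)$-quasirandom} if there are symmetric {\em weights} $w(x,y)\ge0$, with $\sum_yw(x,y)\le C$ for each $x$, such that
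\begin{equation}\label{qr}
\bigl|\,|N(S^+,S^-)|-\alpha^{|S|}n\,\bigr|\le n\sum_{\{x,y\}\subseteq S}w(x,y)+o(n)
\end{equation}
uniformly over all $S$ of any fixed size. Here $\alpha>0$ and $C$ are constants. The weights allow a vertex to be strongly correlated with a few others, which our application forces. The pairs of weight greater than $\eps$ form a graph $\Gamma_\eps$ of maximum degree at most $C/\eps$.

By (\ref{qr}), all indegrees and outdegrees are $\alpha n+o(n)$. Also $\sum_z(|N^-(z)\cap X|-\alpha|X|)^2=o(n^3)$ for every $X\subseteq V$. By Cauchy--Schwarz, the number of arcs from $X$ to $Y$ therefore satisfies
\begin{equation}\label{disc}
e(X,Y)=\alpha|X||Y|+o(n^2)\qquad\text{for all }X,Y\subseteq V.
\end{equation}

\begin{lemma}\label{sample}
Let $Q$ be $(\alpha,C)$-quasirandom and retain each arc with probability $\theta>0$. Suppose the decisions are functions of independent variables, each decision reading at most $b$ variables and each variable being read by at most $b$ decisions. With high probability the result is $(\theta\alpha,C+b^2)$-quasirandom.
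\end{lemma}

\begin{proof}
Add to $w(x,y)$ the proportion of vertices $z$ for which the arcs joining $z$ to $x$ and to $y$ share a variable. This adds at most $b^2$ to $\sum_yw(x,y)$. The expected size of $N(S^+,S^-)$ now satisfies (\ref{qr}) with $\theta\alpha$ in place of $\alpha$, and McDiarmid's inequality applies.
\end{proof}

Our greedy constructions use two devices. First, for small $\eps$, a bounded independent set of $\Gamma_\eps$ has linearly many common neighbors of any prescribed type, and it has boundedly many $\Gamma_\eps$-neighbors. So a bounded oriented graph can be embedded in $Q$ one vertex at a time, avoiding a small set of vertices and a subdigraph of small maximum degree. The images of two nonadjacent vertices may be prescribed if these vertices have no common neighbor, or if the images have small weight. Second, when we make $O(\delta n^2)$ free choices of vertices in all, we forbid the {\em saturated} vertices, those already chosen $\sqrt\delta n$ times. There are only $O(\sqrt\delta n)$ of them.

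We also use {\em dealing}. A multiset of size $Fj$ with all multiplicities at most $F$ splits into $F$ sets of size $j$: list equal elements consecutively and deal the list out cyclically.

\subsection{Factors and Hamilton cycles}

A bipartite graph with sides of size $(1+o(1))m$, where $m\to\infty$, is {\em $\alpha$-dense} if all degrees are at least $0.9\alpha m$ and $e(X,Y)\le\alpha|X||Y|+o(m^2)$ for all $X,Y$ on opposite sides. We view a digraph as a bipartite graph between tails and heads. For parts of a quasirandom digraph with $m=\Omega(n)$, the second condition follows from (\ref{disc}).

\begin{lemma}\label{factor}
Let $B$ be $\alpha$-dense. Let $y$ assign positive integers to its vertices, with the same sum on both sides, $\max y\le\alpha m/3$, and $\max y\le1.2\min y$. Then $B$ has a subgraph with degrees $y$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem we need $e(S,T')\ge y(S)-y(T)$ whenever $S$ lies in one side and $T,T'$ partition the other. The condition is symmetric in $S$ and $T'$, so let $|S|\le|T'|$. We may assume $y(T)<y(S)$. Then $|T|\le1.2|S|$, and hence $|T|\le0.55m$. It follows that $e(S,T)\le0.56\alpha m|S|$: use $e(S,T)\le|S||T|$ if $|S|\le\alpha m/3$, and the definition otherwise. Thus $e(S,T')\ge0.34\alpha m|S|\ge y(S)$.
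\end{proof}

Deleting such a subgraph is called {\em trimming}. For example, if the indegrees and outdegrees of an $\alpha$-dense digraph lie within $\zeta m$ of one another and $\zeta\ll\alpha$, then it can be trimmed to a regular digraph, losing $O(\zeta m)$ arcs at each vertex.

A digraph on $m$ vertices is a {\em robust $(\nu,\tau)$-outexpander} if, for every $S$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbors in $S$. We need three published results. The last is the case of \cite[Theorem 1.2]{KS} in which all cycles have the same length, with the density written as $r/m$.

\begin{theorem}[\cite{KOT,KO}]\label{ko}
For each $\alpha>0$ there is $\tau>0$ such that, for each $\nu>0$ and all large $m$, every robust $(\nu,\tau)$-outexpander on $m$ vertices with all indegrees and outdegrees at least $\alpha m$ has a Hamilton cycle. If it is regular, it decomposes into Hamilton cycles.
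\end{theorem}

\begin{theorem}[\cite{KS}]\label{ks}
For each $\alpha>0$ there are $h,\eps_0>0$ such that the following holds for all large $m$. Let $H$ be an $r$-regular oriented graph on $m$ vertices with $r>\alpha m$, and suppose $|N(S^+,S^-)|=((1\pm\eps_0)r/m)^{|S|}m$ whenever $|S|\le h$. If $t\ge3$ divides $m$, then $H$ decomposes into spanning unions of vertex-disjoint $t$-cycles.
\end{theorem}

\begin{corollary}\label{ham}
A digraph with an $\alpha$-dense spanning subdigraph has a Hamilton cycle. If it is regular, it decomposes into Hamilton cycles.
\end{corollary}

\begin{proof}
Given $\tau$, take $\nu\ll\tau,\alpha$ and work in the subdigraph. Let $\tau m\le|S|\le(1-\tau)m$, and let $T$ be the set of vertices with fewer than $\nu m$ inneighbors in $S$. Counting arcs out of $S$ gives $0.9\alpha m|S|\le\alpha|S|(m-|T|)+2\nu m^2$, so $m-|T|\ge0.8m$. This suffices if $|S|\le0.7m$. Otherwise, counting arcs into $T$ gives $0.9\alpha m|T|\le0.3\alpha m|T|+2\nu m^2$, so $|T|\le\tau m/2$. In both cases $m-|T|\ge|S|+\nu m$, and Theorem \ref{ko} applies.
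\end{proof}

\section{Decomposing digraphs into cycles}\label{decomp}

If $t$ is constant, a {\em piece} is a $t$-cycle or a single arc. If $t\to\infty$, a {\em piece} is a path with at most seven arcs.

\begin{theorem}\label{dt}
Let $Q$ be $(\alpha,C)$-quasirandom and let $c>0$. There is $\eta>0$, depending only on $\alpha,C,c,p$, and on $t$ if it is constant, such that the following holds for large $n$. Let $G$ be a balanced digraph on $V$ with $t\mid e(G)$. Suppose $G$ is the arc-disjoint union of a digraph $F\subseteq Q$ with $\Delta(Q-F)\le\eta n$ and a family of pieces whose union has $\Delta\le\eta n$. If $t=3$, suppose that for every arc $uv$ of $G$ at least $cn$ vertices $z$ satisfy $vz,zu\in Q$.

Then $G$ has a decomposition into $t$-cycles such that each piece lies in one of the cycles, and each corner not belonging to a piece contains an arc of $F$.
\end{theorem}

The proof splits according to whether $p=0$.

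\subsection{Short cycles}

Let $p=0$. Take $h$ from Theorem \ref{ks} for $\alpha/2$, fix $\eps\ll\alpha,1/h$, and put $\Gamma=\Gamma_\eps$. Call an oriented graph on $m$ vertices {\em typical} if $|N(S^+,S^-)|=(\alpha^{|S|}+O(\eps))m$ whenever $|S|\le h$. Theorem \ref{ks} applies to regular typical digraphs. It does not apply to $Q$, so we work on independent sets of $\Gamma$. We begin with an approximate decomposition.

\begin{lemma}\label{approx}
For each $\gamma>0$ there is $\xi=\xi(\gamma,\alpha,C,\eps)>0$ such that the following holds for large $n$. Let $H\subseteq Q$ with $\Delta(Q-H)\le\eps n$, and suppose that its indegrees and outdegrees lie within $\xi n$ of one another. Then $H$ has arc-disjoint $t$-cycles covering all but a subdigraph with $\Delta\le\gamma n$.
\end{lemma}

\begin{proof}
Let $q$ be a prime with $1/q,\xi\ll\gamma,\eps,1/C$. Implied constants in terms involving $q$ may depend on $C/\eps$. Send each vertex in turn to a uniformly random point of the affine plane of order $q$, among the points not occupied by its $\Gamma$-neighbors. Let $V_L$ be the set of vertices sent to the line $L$. Whatever the past, a vertex enters $V_L$ with probability $1/q+O(1/q^2)$. By Azuma's inequality we may assume the following.
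\begin{itemize}
\item $|T\cap V_L|=|T|/q+O(n/q^2)$ when $T$ is $V$ or a set $N(S^+,S^-)$ of $H$ with $|S|\le h$.
\item Each point receives $O(n/q^2)$ vertices.
\item Only $O(n/q^2)$ vertices of $V_L$ have an earlier $\Gamma$-neighbor in $V_L$.
\end{itemize}
Remove these last vertices from $V_L$. Then remove fewer than $t$ more, using disjoint sets for different lines, to obtain a set $U_L$ whose size $m$ is divisible by $t$. Each vertex is removed from at most $C/\eps+1$ lines.

Let $H_L$ consist of the arcs of $H[U_L]$ whose ends were sent to different points. These digraphs are arc-disjoint. Each is $\alpha$-dense, and it is typical because $U_L$ is independent in $\Gamma$. Its degrees lie within $O(\xi+1/q)m$ of one another. Trim it to be regular and apply Theorem \ref{ks}. A vertex loses $O(n/q)$ arcs on each line from which it was removed, and $O(\xi+1/q)n/q$ arcs on each of its other lines. The total is at most $\gamma n$.
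\end{proof}

We now push what is left into a single independent set. This follows the cover-down step of iterative absorption, and the random matchings in Step 3 are modeled on an argument of Barber, K\"uhn, Lo and Osthus \cite{BKLO}.

\begin{proof}[Proof of Theorem \ref{dt} for $p=0$]
Choose $\eta\ll\gamma\ll\rho\ll\kappa\ll\eps,c,1/C$. Set aside the pieces that are already $t$-cycles.

\step{Step 1: covering most arcs.}
Mark vertices independently with a small probability, keep the marked vertices with no marked $\Gamma$-neighbor, and thin independently so that each vertex survives with probability $\kappa$. Discard fewer than $t$ more. We obtain a $\Gamma$-independent set $U$, of size divisible by $t$, with $|U\cap T|=\kappa|T|+o(n)$ for $T=V$ and for all the common neighborhoods $T$ used below.

Let $B$ contain each arc of $Q$ with exactly one end in $U$, independently with probability $\rho$. Let $Q'$ contain each arc of $Q[V\setminus U]$ independently with probability $\theta$, where $(1-\theta)(1-\kappa)=(1-\rho)(1-2\kappa)$. Then $\theta=O(\kappa)$, and all indegrees and outdegrees of $Q''=Q-Q[U]-B-Q'$ are $\alpha(1-\rho)(1-\kappa)n+o(n)$.

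Apply Lemma \ref{approx} to $F\cap Q''$ inside $Q$. Apply it again, with a smaller $\eps$, to $F\cap Q'$ inside the quasirandom digraph $Q'$. Declare each arc left uncovered by these two applications to be a new piece, and likewise each arc of $F\cap B$ whose ends are adjacent in $\Gamma$. Every vertex now lies in $O(\gamma n)$ pieces. The other uncovered arcs lie in $Q[U]\cup B$; call them {\em available}.

\step{Step 2: covering the pieces.}
If $t$ is constant, each piece forms a {\em batch} by itself. If $t\to\infty$, color the pieces greedily with $O(\gamma n)$ colors so that pieces of one color are vertex-disjoint. Cut each color class into batches of $\lfloor t/20\rfloor$ pieces and at most one smaller batch.

Join the pieces of each batch into a $t$-cycle by paths of available arcs with all inner vertices in $U$. In all we choose $O(\gamma n^2)$ inner vertices. Avoiding saturated vertices, we use $O(\sqrt\gamma n)$ available arcs at each vertex. Each choice is possible for the following reason. If $t\ge4$, we give every joining path at least two inner vertices and choose the penultimate one not $\Gamma$-adjacent to the end of the path. Then $Q[U]\cup B$ offers at least $\alpha^2\kappa\rho n/3$ candidates for each inner vertex. If $t=3$, the hypothesis gives at least $c\kappa\rho^2n/2$ candidates.

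\step{Step 3: covering the rest of $B$.}
The uncovered digraph is Eulerian. Hence each $v\notin U$ has equally many remaining inneighbors and outneighbors, say $m_v$. They all lie in $U$, and $m_v=\alpha\kappa\rho n+O(\sqrt\gamma n)$.

If $t\ge4$, pair the arcs at each such $v$ into paths of length two. Cover these paths as in Step 2, with $\rho$ in place of $\gamma$. Their ends lie in $U$, so we need only arcs of $Q[U]$, and a single inner vertex suffices when $t=4$.

If $t=3$, we need for each $v\notin U$ a perfect matching of available arcs from its remaining outneighbors to its remaining inneighbors. Treat these $v$ in turn. None of the neighbors in question is $\Gamma$-adjacent to $v$. So the bipartite graph for $v$ is $\alpha$-dense, provided earlier matchings have used at most $\alpha m_v/100$ of its edges at each vertex. In that case Lemma \ref{factor} and K\"onig's theorem give $\lfloor\alpha m_v/4\rfloor$ disjoint perfect matchings, and we choose one uniformly at random.

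To check the proviso, fix $v$ and $u\in U$. The vertex $u$ has $O(\rho n)$ neighbors $v'$ in $B$, and each $v'\ne v$ has $O(\rho^2\kappa n)$ common $B$-neighbors with $v$. Whatever the past, the matching for $v'$ therefore joins $u$ to a $B$-neighbor of $v$ with probability $O(\rho)$. By Azuma's inequality this happens $O(\rho^2n)$ times, which is less than $\alpha m_v/100$ since $\rho\ll\kappa$.

\step{Step 4: finishing inside $U$.}
Let $m=|U|$. What remains is an Eulerian $H\subseteq Q[U]$ with $t\mid e(H)$ and $\Delta(Q[U]-H)\le\zeta m$, where $\rho\ll\zeta\ll\eps$. Choose an integer $d$ such that all the numbers $y(u)=d-d_H(u)$ lie in $[2\zeta m,4\zeta m]$. Their sum is divisible by $t$. Let $j=(\eps+o(1))m$ be a multiple of $t$. Take one set of size $\sum y(u)\bmod j$, and deal the rest into $j$-sets. This gives at most $\eps m$ sets $O_i$, with sizes divisible by $t$, such that each $u$ lies in exactly $y(u)$ of them.

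For each $i$ in turn, the current digraph on $U\setminus O_i$ is typical and $\alpha$-dense. By trimming and Theorem \ref{ks} it contains a spanning union of disjoint $t$-cycles, and we remove one such union. By the choice of $y$, the digraph left at the end is regular. It is still typical, so Theorem \ref{ks} completes the decomposition.

Every piece was joined to the rest of its cycle by arcs of $F$, as required.
\end{proof}

\subsection{Long cycles}

Let $p>0$. Most of each cycle will come from a Hamilton decomposition of a smaller digraph. The rest is a path, chosen in advance and represented by a virtual arc, much like the exceptional edges of \cite{KO}.

\begin{proof}[Proof of Theorem \ref{dt} for $p>0$]
Put $N=e(G)/t$ and $j=n-t$. A vertex $v$ must be missed by exactly $\mu(v)=N-d(v)$ cycles. Since $G$ is balanced and $N$ is an integer, $0\le\mu(v)<Nj/n+1$. Also $\sum\mu(v)=Nj$.

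Fix an integer $M\ge400/p$, with $pM\notin\mathbb Z$ if $p<1$. Put $k=\lceil pM\rceil-2$ and $\theta=(pM-k)/2$. Thus $1/2<\theta\le1$, with $\theta=1$ only if $p=1$. We take $\eta$ small in terms of these constants and $\alpha$. Write $x\approx y$ if $|x-y|\le\zeta n$, where $\zeta$ tends to $0$ with $\eta$. For example, $N\approx\alpha n/p$.

\step{Step 1: covering the pieces.}
By greedy coloring, split the pieces into $O(\sqrt\eta n)$ batches, each consisting of at most $\sqrt\eta n$ vertex-disjoint pieces. For each batch choose a $t$-set containing its vertices. If $p<1$, choose it at random. If $p=1$, omit $j$ vertices whose current value of $\mu$ is positive. When $j\ge1$ there are $\Omega(n)$ such vertices, because $\mu\le2j$.

Contract each piece of the batch to a vertex. The unused arcs of $F$ form an $\alpha$-dense digraph on the contracted set, so Corollary \ref{ham} gives a $t$-cycle through the batch. Remove these cycles, and let $G,N,\mu$ refer to what remains. Now $G\subseteq F$ and $\Delta(Q-G)=O(\sqrt\eta n)$.

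\step{Step 2: choosing vertex sets.}
Partition $V$ at random into {\em cells} $X_1,\dots,X_M$ whose sizes differ by at most one. A {\em type} is a triple $i=(I,a,b)$, where $I$ is a $k$-subset of $\{1,\dots,M\}$ and $a,b$ are distinct indices outside $I$. Let $U_i$ be the union of the cells indexed by $I$, and let $K$ be the number of types. We give each $f\in\{1,\dots,N\}$ a type $i$ and a set $T_f\subseteq X_a\cup X_b$ of size $t-|U_i|$, so that the following hold.
\begin{enumerate}
\item[(a)] Each vertex $v$ lies in exactly $d(v)$ of the sets $U_i\cup T_f$.
\item[(b)] Type $i$ is given to $N_i\approx N/K$ indices $f$, and each vertex of $X_a\cup X_b$ lies in $\approx\theta N/K$ of their sets $T_f$.
\item[(c)] The two {\em parts} $T_f\cap X_a$ and $T_f\cap X_b$ have size $\approx\theta n/M$. Each vertex has $\approx\alpha\theta n/M$ inneighbors and $\approx\alpha\theta n/M$ outneighbors in each part.
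\end{enumerate}

If $p<1$, distribute the types evenly and choose the $T_f$ independently at random. Then (b) and (c) hold, and (a) holds up to an error $\delta n$, where $\delta=O(\sqrt\eta)$. While some $u$ is in too many sets and some $v$ is in too few, replace $u$ by $v$ in a set $T_f$ with $u\in T_f$ and $v\in(X_a\cup X_b)\setminus T_f$. Since $\theta<1$, each pair $u,v$ initially has $\Omega(n)$ suitable $f$. Each vertex takes part in at most $\delta n$ replacements. So we can always proceed, even avoiding those $f$ already changed $\sqrt\delta n$ times. Properties (b) and (c) persist.

If $p=1$, then $k=M-2$, and we let $U_i\cup T_f$ omit $j=o(n)$ vertices of $X_a$. For $j=0$ just distribute the types evenly. For $j\ge1$, Hoeffding's inequality shows that $\mu$ has sum $(1+o(1))Nj/M$ on each cell. In each cell choose fewer than $j$ vertices with $\mu>0$, so that lowering $\mu$ by one on them makes this sum divisible by $j$. The chosen vertices can be divided into fewer than $M$ sets of size $j$. As in Step 1, remove a $t$-cycle missing each of these sets, and update $G,N,\mu$. Now deal the vertices of each $X_a$, with multiplicities $\mu$, into $j$-sets. Share these sets evenly among the types with that value of $a$, and use them as the omitted sets. Then (a)--(c) hold.

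\step{Step 3: the paths.}
Choose distinct {\em hubs} $x_i\in U_i$. For each $f$, of type $i$ say, we construct a path $P_f$ from $x_i$ to a vertex $u_f\in U_i\setminus\{x_i\}$, whose set of inner vertices is $T_f$. The paths will be arc-disjoint, and the $u_f$ will be distinct within each type.

First choose greedily a path inside the larger part of $T_f$ whose contraction makes the two parts equal in size. Its length is $\approx0$. Avoiding saturated vertices, we ensure that each vertex lies on $\approx0$ such paths. At any vertex, the earlier $P_f$ have used at most $4N/M^2\le\alpha n/(50M)$ arcs to or from any other cell. So the unused arcs between the two parts form an $\alpha$-dense bipartite graph in each direction. Take a perfect matching in one direction by Lemma \ref{factor}, contract it, and apply Corollary \ref{ham} to the other direction. We get a cycle with vertex set $T_f$ that alternates between the parts, except along the contracted path.

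Choose an alternating arc $s's$ of this cycle such that $s\in X_b$, the arc $x_is$ is present and unused, and $s'$ has played this role fewer than $\sqrt n$ times. Delete $s's$. Add $x_is$ and an unused arc from $s'$ to a new $u_f$. The bound above leaves linearly many choices for $s$ and for $u_f$.

Let $G'=G-\bigcup_fP_f$. By (b), each vertex of $G'$ has $\approx\alpha n/M$ inneighbors and outneighbors in its own cell. In each other cell it has $\approx d$ of each, where
$$d=\frac{\alpha n}M-\frac{2\theta N}{M(M-1)}\ge0.98\,\frac{\alpha n}M.$$
The only exception is that each hub $x_i$ has lost $N_i$ further outneighbors in one cell.

\step{Step 4: splitting $G'$.}
We color the arcs of $G'$ by types, using color $i$ only inside $U_i$. Each vertex of $U_i$ is to have indegree and outdegree $N_i$ in color $i$, except that $x_i$ has outdegree $0$ and the vertices $u_f$ of type $i$ have indegree $N_i-1$. By (a), these {\em demands} add up to the degrees of $G'$. In each color the total in-demand equals the total out-demand.

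Let $\lambda'$ be the number of $U_i$ containing a given cell, and $\lambda$ the number containing two given cells. Then $\lambda'/\lambda=(M-1)/(k-1)$ and $\lambda\ge(M-2)(M-3)$. Give each arc between different cells a uniformly random permissible color, excluding color $i$ for arcs leaving $x_i$. Apart from the out-demands of hubs, every demand has now been met to the extent $\approx(k-1)d/\lambda$. By symmetry the unmet part of each is $\approx\alpha n/(M\lambda')$.

At a hub, a color is used with probability at most $1/(\lambda-1)$ instead of $1/\lambda$. The resulting excess is at most
$$\frac{(k-1)d}{\lambda(\lambda-1)}=\frac{(M-1)d}{\lambda'(\lambda-1)}<\frac{\alpha n}{2M\lambda'}.$$
So no demand at a hub is exceeded, and we color the arcs from each hub into its own cell to meet its out-demands exactly.

Let $r_i(a)$ be the total unmet out-demand minus the total unmet in-demand of color $i$ on $X_a$. Then $r_i(a)/n\approx0$ and $\sum_ar_i(a)=\sum_ir_i(a)=0$. Write $\mathbf e_a$ for the unit vectors. Recoloring an arc from $X_a$ to $X_{a'}$, from color $i$ to color $i'$, adds $\mathbf e_a-\mathbf e_{a'}$ to $r_i$ and subtracts it from $r_{i'}$. Thus a multiple of $\mathbf e_a-\mathbf e_{a'}$, of either sign, can be transferred between any two types that contain both cells.

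Write each $r_i$ as a sum of such multiples, and transfer each term to a type containing $X_1,X_a,X_{a'}$. There express it in terms of $\mathbf e_a-\mathbf e_1$ and $\mathbf e_{a'}-\mathbf e_1$. Then, for each $a$, transfer all multiples of $\mathbf e_a-\mathbf e_1$ to one fixed type containing $X_1$ and $X_a$. They cancel, so now every $r_i$ is zero. We choose the recolored arcs at random among the eligible arcs not meeting a hub, so that all degrees change by $\approx0$.

It remains to color inside each cell. Split its uncolored arcs at random into $\lambda'$ classes, the first $\lambda'-1$ each receiving a proportion $1/\lambda'+\zeta'$. Here $\zeta'$ is small but much larger than the errors so far. Since $r_i=0$, Lemma \ref{factor} trims each of these classes to meet the unmet demands of one color exactly. (The hubs are omitted from the side of tails.) Give all other arcs of the cell the last color. Its demands are then met automatically.

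\step{Step 5: Hamilton decompositions.}
Add to color class $i$ a virtual arc $x_iu_f$ for each $f$ of type $i$. The result is an $N_i$-regular digraph on $U_i$. The virtual arcs, together with the arcs that kept their random color $i$, form an $(\alpha/\lambda)$-dense spanning subdigraph. By Corollary \ref{ham} there is a Hamilton decomposition. Each of its cycles leaves $x_i$ along a virtual arc $x_iu_f$, and it contains no other virtual arc. Replacing that arc by $P_f$ gives a cycle with vertex set $U_i\cup T_f$, and so of length $t$. These cycles decompose $G$.
\end{proof}

\section{Removing pinch points}\label{pinch}

The following is the directed form of our main result.

\begin{theorem}\label{links}
Let $D$ be a balanced $(\alpha,C)$-quasirandom oriented graph with $t\mid e(D)$, and let $\beta$ be any transition system of $D$. If $t=3$, suppose there is a constant $c>0$ such that, for every arc $uv$, at least $cn$ vertices $z$ satisfy $vz,zu\in D$ and $\beta(vz)\ne zu$. For large $n$ there is a decomposition $\omega$ of $D$ into $t$-cycles with $\ell(v)=1$ for all vertices $v$, except that one vertex may have $\ell(v)=2$.
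\end{theorem}

Theorem \ref{dt} gives no control over link cycles. We therefore apply it to a succession of layers, chosen so that no link cycle can close before the last layer. Every link cycle is then forced through a switch planted at the start, and flipping switches merges the cycles. Switches are used to merge the cycles of a 1-factor in \cite{KO}; here they act on links.

\subsection{Switches}

A {\em switch} with {\em roots} $u,v$ is a configuration of pieces in which some disjoint pairs of arcs are {\em marked}. The two arcs of a marked pair have the same head. To {\em flip} the switch is to exchange the $\omega$-successors of the two arcs in each marked pair. We need three properties.
\begin{enumerate}
\item[(S1)] Flipping arc-disjoint switches in a decomposition into $t$-cycles gives another such decomposition.
\item[(S2)] Each root is the head of one marked pair. Every other vertex is the head of zero or two.
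\item[(S3)] The roots are nonadjacent and have no common neighbor in the switch.
\end{enumerate}

If $t\to\infty$, take the two paths
$$a\,u\,z_1z_2z_3z_4\,v\,b\qquad\text{and}\qquad a'u\,z_2z_4z_1z_3\,v\,b',$$
and mark the arcs entering $u$ and the arcs entering $v$. Their union is an oriented graph. A flip exchanges two paths from $u$ to $v$ with the same vertex set, so (S1) holds.

If $t$ is constant we use Pasch trades. Take an octahedron with parts $\{x_0,x_1\}$, $\{y_0,y_1\}$, $\{z_0,z_1\}$ and arcs $x_iy_j$, $y_jz_k$, $z_kx_i$. Replace each $z_kx_i$ by a path with $t-2$ arcs. The triples with $i+j+k$ even give a decomposition into four $t$-cycles, and those with $i+j+k$ odd give another. Passing from the first to the second exchanges the successors of the two arcs entering each of the six original vertices. Mark these six pairs.

Now take disjoint pairs of vertices $Y_{ij}=Y_{ji}$ for $1\le i<j\le4$. Form four subdivided octahedra, the $i$th having parts $Y_{ij}$ for $j\ne i$. They are arc-disjoint. Replace one vertex of $Y_{12}$ by $u$ in the first octahedron and by $v$ in the second. The sixteen $t$-cycles form a switch satisfying (S1)--(S3).

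\subsection{Proof of Theorem \ref{links}}

Measure distance between arcs along the trails of $\beta$, which have length at least three. Define a {\em sparse sample} as follows. Give each arc five fair coins. Select $e$ if its first coin is heads, the first coins of the $k\le4$ other arcs within distance two are tails, and its own next $4-k$ coins are tails. Each arc is selected with probability $1/32$, and selected arcs are at distance at least three. Two arcs at distance at least three are both selected with probability at least $2^{-10}$.

\step{Step 1: reserving arcs.}
Let $I$ be a sparse sample. Choose $\delta_3\ll\delta_2\ll\delta_1$, with $\delta_1$ small in terms of the $\eta$ that Theorem \ref{dt} provides for $Q=I$. Give each arc an independent uniform number in $[0,1]$, and let $A_i$ consist of the arcs of $I$ with number less than $\delta_i$. Put $R=A_3$.

The {\em shadows} of an arc $e$ are $\beta e$ and $\beta^{-1}e$. Distinct arcs of $I$ have distinct shadows, and these lie outside $I$. Let $S$ be the set of shadows of $A_1$, and put $P=D-I-S$. By Lemma \ref{sample} we may assume that $I$, $I-A_1$, $A_1-A_2$, $A_2-R$, $R$, $S$ and $P$ are quasirandom, and that each vertex meets $O(\delta_2n)$ shadows of $A_2$.

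Let $t=3$ and $uv\in D$. For all but at most one of the $cn$ vertices $z$ in the hypothesis, the arcs $vz$ and $zu$ are at distance at least three. The exception is $\beta(zu)=uv$, $\beta(uv)=vz$. So we may also assume:
\begin{itemize}
\item[$(*)$] Let $E,E'$ each be one of $I$, $I-A_1$, $A_1-A_2$, $R$. For every arc $uv$ of $D$ there are at least $c'n$ vertices $z$ with $vz\in E$ and $zu\in E'$.
\end{itemize}
The constant $c'$ depends only on $c$ and the densities of $E$ and $E'$.

\step{Step 2: planting switches.}
Number the vertices $v_1,\dots,v_n$ cyclically. For each $i$ and each arc $r\in R$ incident with $v_i$, we take a {\em port switch} with roots $v_i,v_{i+1}$. Its marked pair at $v_i$ is called {\em active} and is denoted $\{h_r,h_r'\}$, the vertex $v_i$ being understood. For each $i<n$ we also take a {\em parity switch} with roots $v_i,v_{i+1}$. All marked pairs that are not active are {\em passive}. Each vertex is a root $O(\delta_3n)$ times. By (S3) we can embed all these switches greedily and arc-disjointly in $A_2-R$, avoiding saturated vertices.

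\step{Step 3: arranging the links.}
Let $f\in A_2$ leave $v$ and let $y\in A_2$ enter $v$. Put $x=\beta^{-1}f$. To {\em join $x$ to $y$}, choose unused arcs $f',y'\in A_1-A_2$, with $f'$ leaving $v$ and $y'$ entering $v$, and prescribe the three white corners
\begin{equation}\label{join}
(x,f'),\qquad(\beta^{-1}f',\beta y'),\qquad(y',\beta y).
\end{equation}
They create the $\pi$-path $x,\ \beta^{-1}f',\ y',\ y$. If $t\to\infty$, the three corners are themselves new pieces. If $t$ is constant, we close each of them into a $t$-cycle by a path of unused arcs of $I-A_1$, and these cycles are the new pieces.

We make the following joins at each vertex $v$. Let $\{g_i,g_i'\}$, for $1\le i\le k$, be its passive pairs. List
$$g_1,\dots,g_k,\ g_1',\dots,g_k',\ \text{followed by all the arcs }h_r\text{ at }v.$$
For consecutive terms $e,e'$ of the list, join $\pi e$ to $e'$; here $\pi e=\beta^{-1}\omega e$ is determined by the switch containing $e$. The result is a $\pi$-path through the whole list, called the {\em spine} at $v$. Next consider each $r\in R$ incident with $v$. If $r$ enters $v$, join $\pi h_r'$ to $r$. If $r$ leaves $v$, join $\beta^{-1}r$ to $h_r'$. No shadow is needed twice.

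We check that all these joins can be made greedily. There are $O(\delta_2n)$ joins at each vertex, and each vertex is the tail of $x$ or the head of $\beta y$ in $O(\delta_2n)$ joins. Each of the other four outer vertices in (\ref{join}) is an injective function of $f'$ or of $y'$. So we can keep these vertices, and the inner vertices of the closing paths, unsaturated. Then $O(\sqrt{\delta_2}n)$ arcs of $I-A_2$ are used at any vertex.

For $t\to\infty$ nothing more is needed. For constant $t\ge4$, choose $f'$ and $y'$ so that the two outer vertices of each corner have small weight in $I-A_1$; the closing paths can then be found greedily. For $t=3$, property $(*)$ gives $\Omega(\delta_1n)$ choices of $f'$ for which the first corner can be closed, and $\Omega(\delta_1n)$ choices of $y'$ for which the third can be closed. By (\ref{disc}), $I-A_1$ has $\Omega(\delta_1^2n^2)$ arcs from the corresponding heads of $\beta y'$ to the corresponding tails of $\beta^{-1}f'$. Only $O(\delta_2n^2)$ of them are used, so the middle corner can be closed as well.

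\step{Step 4: the first layer.}
All indegrees and outdegrees of $(I\cup S)-R$ agree up to $o(n)$. Apply Lemma \ref{factor} to the unused arcs of $I-A_1$. Deleting $o(n)$ of them at each vertex, we obtain an Eulerian $L\subseteq(I\cup S)-R$ with degree $d+1$ on a set $Y$ and degree $d$ elsewhere, for some $d$. Choose $|Y|<t$ so that $t$ divides $e(L)=dn+|Y|$. Choose $Y$ to contain, or be contained in, the set of vertices of maximum degree in $D$. Then both $L$ and $D-L$ are balanced.

Take as pieces those of Steps 2 and 3, together with each remaining arc of $(A_1-R)\cup S$. The other arcs of $L$ form a digraph $F\subseteq I-A_1$ with $\Delta(I-F)=O(\delta_1n)$. Theorem \ref{dt} with $Q=I$ decomposes $L$ into $t$-cycles.

This decomposition is open. Indeed, the arcs of $I-A_1$ in $L$ are isolated. Every corner containing no such arc belongs to a switch or is one of the corners (\ref{join}). By construction, the $\pi$-steps given by these corners form disjoint paths: the spines, the paths through the arcs $h_r'$, and single steps.

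\step{Step 5: the middle layers.}
The uncovered digraph is balanced and has size divisible by $t$. It has the form $R\cup P\cup W$, where $P$ is quasirandom, of density $\alpha'$ say, and $\Delta(W)=o(n)$. It carries an induced transition system $\beta'$.

Take a sparse sample $I'$ for $\beta'$. By Lemma \ref{sample}, $Q=P\cap I'$ and $P-I'$ are quasirandom, with densities $\alpha'/32$ and $31\alpha'/32$. Delete from $Q$ the arcs whose ends have weight greater than $(\alpha'/32)^2/2$, so that the remaining arcs satisfy the hypothesis of Theorem \ref{dt} for $t=3$. Trim the result as in Step 4 to a balanced digraph of size divisible by $t$, and decompose it by Theorem \ref{dt}. All its arcs are isolated with respect to $\beta'$, so the partial decomposition stays open. Add the $o(n)$ deleted arcs at each vertex to $W$, and replace $P$ by $P-I'$.

Repeat this a bounded number of times, until $\Delta(P\cup W)\le\eta n$, where $\eta$ is now the constant of Theorem \ref{dt} for $Q=R$.

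\step{Step 6: the last layer.}
Apply Theorem \ref{dt} to $R\cup P\cup W$, with $Q=F=R$ and with each arc of $P\cup W$ as a piece. For $t=3$ its hypothesis holds by $(*)$. We now have a decomposition $\omega$ of all of $D$.

Every link cycle at $v$ uses a corner of the last layer, because the earlier layers together were open. That corner contains an arc $r\in R$. So the link cycle passes through $r$ or $\beta^{-1}r$, according as $r$ enters or leaves $v$. By Step 3 it contains $h_r'$.

\step{Step 7: flipping.}
At each vertex, and for each link cycle not containing the spine, choose one arc $h_r'$ on that cycle and flip its port switch. Then, for $i=1,\dots,n-1$ in turn, flip the $i$th parity switch if an odd number of passive pairs at $v_i$ have been flipped so far. By (S2), this changes the parity only at $v_i$ and $v_{i+1}$. In the end an even number of passive pairs are flipped at each of $v_1,\dots,v_{n-1}$. By (S1) we still have a decomposition into $t$-cycles.

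At a vertex $v$, the flips multiply $\pi$ on the right by disjoint transpositions. Apply the passive ones first. By Lemma \ref{cross}, the link cycle containing the spine remains one cycle, except that it may split into two when $v=v_n$. The other link cycles are unchanged. Each active transposition $(h_r\,h_r')$ then merges one of these other cycles into the cycle containing $h_r$. Hence $\ell(v_i)=1$ for $i<n$, and $\ell(v_n)\le2$. \qed

\section{Orientable embeddings}\label{orientable}

\begin{lemma}\label{orient}
Let $\A$ be a cycle decomposition of $K_n-M$, where the graph $M$ has bounded maximum degree. The cycles can be directed so that the resulting oriented graph $D$ is $(1/2,1)$-quasirandom. If $M$ is empty and $\A$ has no 4-cycle, we can also ensure that for all $u\ne v$ at least $n/9$ vertices $z$ satisfy $vz,zu\in D$ with these two arcs on different cycles.
\end{lemma}

\begin{proof}
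Direct the cycles independently at random. Let $w(x,y)$ be the proportion of vertices $z$ for which $xzy$ is a path on a cycle of $\A$. Then $\sum_yw(x,y)\le1$. If no two of the edges from $z$ to a set $S$ form such a path, these edges lie on different cycles and receive independent directions. Each cycle affects at most $2|S|$ vertices $z$, so McDiarmid's inequality gives (\ref{qr}).

Each of the $(n-1)/2$ cycles through $u$ contains at most one path $uzv$, unless it is a 4-cycle. So for at least $(n-3)/2$ vertices $z$ the edges $uz$ and $zv$ lie on different cycles. About a quarter of these receive the required directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, orientable case]
The displayed number is the Euler characteristic, so the condition is necessary. Conversely, direct $\A$ as in Lemma \ref{orient}. We obtain a regular tournament $D$ with a transition system $\beta$. Let $\omega$ be given by Theorem \ref{links}. By (\ref{parity}) and the parity condition, $\sum_v\ell(v)\equiv n\pmod2$. So there is no exceptional vertex, and $\beta$ and $\omega$ define an orientable biembedding.
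\end{proof}

\begin{proof}[Proof of Theorem \ref{gonal}]
Necessity follows by counting sides of faces and from Euler's formula. The case $t=3$ is in \cite{R}, so let $t\ge4$.

Let $M$ consist of a cycle of length $k$ and, if $n$ is even, a perfect matching edge-disjoint from it. We allow $k=0$, and choose $k$ so that $t$ divides $\binom n2-e(M)$. For $t\le n-2$ some $k\in[3,n]$ works. For $t=n-1$ take $k=\lfloor(n-1)/2\rfloor$, and for $t=n$ take $k=0$. All degrees of $K_n-M$ are even, so it has a cycle decomposition. Lemma \ref{orient} gives a quasirandom orientation $T$, which is balanced. Let $D$ be the reverse of $T$, and let $G$ be $T$ together with both directions of each edge of $M$. Then $G$ and $D$ partition the complete digraph. Both are balanced and have size divisible by $t$.

Let $\beta$ be the transition system of the complete digraph that reverses each arc. Decompose $G$ by Theorem \ref{dt}, with $Q=F=T$ and with the other arcs as pieces. Each corner contains an arc of $T$, and such an arc is isolated in $G$. So the decomposition is open, and it induces a transition system of $D$. Apply Theorem \ref{links} to this system.

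Together the two decompositions give a decomposition $\omega$ of the complete digraph into $t$-cycles, with at most one exceptional vertex. Since $|\beta|=\binom n2$, equation (\ref{parity}) and the parity condition rule that vertex out. The black faces of the resulting orientable surface are digons. Collapsing each to an edge gives the required embedding of $K_n$.
\end{proof}

\section{Nonorientable embeddings}\label{nonorientable}

For a nonorientable surface we reverse one triangle before applying Theorem \ref{links}.

\begin{proof}[Proof of Theorem \ref{main}, nonorientable case]
Let $D$ and $\beta$ be as in the orientable case. Choose a directed triangle $Z$ of $D$ whose arcs lie on three different cycles of $\A$. To find one, take an arc $uv$ with $w(u,v)\le1/100$. It lies in at least $n/5$ directed triangles, and at most $n/100+2$ of these contain a corner of $\beta$. Let $D'$ be obtained from $D$ by reversing $Z$. It is again regular and quasirandom.

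Let $x$ be a vertex of $Z$. In $D'$, one black corner at $x$ consists of two entering arcs $a,e$, and another consists of two leaving arcs $b,f$, where $e,f\in Z$. Replace these corners either by $(a,b),(e,f)$ or by $(a,f),(e,b)$. Doing so at all three vertices of $Z$ gives a transition system $\beta'$ of $D'$. At one vertex use the first option. At a second vertex choose the option that makes $n-\binom n2+|\beta'|+\binom n2/t$ even. This is possible because the two options differ by a transposition. For $t=3$, the hypothesis of Theorem \ref{links} holds by Lemma \ref{orient}, since only boundedly many arcs and corners have changed.

Theorem \ref{links} and (\ref{parity}) give a decomposition $\omega$ of $D'$ into $t$-cycles with one link cycle at every vertex. The triangle $Z$ is not one of these cycles: otherwise $\omega$ and $\beta'$ would share the corner $(e,f)$ at the first vertex, giving a link cycle of length one.

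Now restore the true black corners. At a vertex of $Z$, the edges appear in the cyclic order
$$a,\ \beta'a,\ \dots,\ e,\ \beta'e,\ \dots.$$
The true corners are $\{a,e\}$ and $\{\beta'a,\beta'e\}$. Restoring them reverses the segment from $\beta'a$ to $e$ and leaves a single cycle. Hence $\A$ and $\omega$ are biembedded in a surface.

Suppose this surface is orientable. Then its faces can be directed so that each edge receives the same direction from its black face and from its white face. At a vertex outside $Z$, every corner has one entering and one leaving arc of $D'$. So these directions agree with $D'$ on all edges at that vertex, or on none. The vertices outside $Z$ are mutually adjacent, and every edge not in $Z$ meets one of them. We may therefore assume that the directions agree with $D'$, and so also with $D$, on all edges not in $Z$.

Take an edge of $Z$. Its black face contains an edge not in $Z$, and so is directed as in $D$. Its white face also contains such an edge, and so is directed as in $D'$. These two directions of the edge are opposite, a contradiction.
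\end{proof}

\section{Conclusion}\label{conclusion}

For large $n$, divisibility and Euler's formula are the only obstacles to biembedding an $s$-cycle system with a $t$-cycle system. One of the two systems can be prescribed, except possibly for a 4-cycle system that is to be biembedded with triangles.

Some hypothesis is needed when $t=3$. Fix two vertices $x,y$ of $K_n$, with $n\ge5$ odd. Let $\A$ consist of a triangle $xyz_0$, the 4-cycles $xzyz'$ for a pairing of the other $n-3$ vertices, and any cycle decomposition of the remaining $K_{n-2}$. A white triangle $xyz$ would share the corner $xzy$ with a black face, and the rotation at $z$ would close after two edges. So $\A$ is not biembedded with any Steiner triple system. Our proof shows that only concentration of this kind matters. For fixed $c>0$ and large $n$, it suffices that every pair $x,y$ has at least $cn$ vertices $z$ for which $xzy$ is not a path on a cycle of $\A$.

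Our arguments give no useful value of $n_0$, and the embeddings they produce need not have any symmetry. Heffter arrays remain the tool for small orders and for cyclic systems. We also do not prescribe both color classes. In particular, we do not settle the conjecture that any two Steiner triple systems of the same order $n\ge9$ have isomorphic copies with a nonorientable biembedding \cite{BGG}.

Finally, Bryant, Horsley and Pettersson \cite{BHP} showed that $K_n$, for odd $n$, decomposes into cycles of any prescribed lengths in $[3,n]$ with the correct sum. We expect the corresponding extension of Theorem \ref{main}.

\begin{conjecture}
Let $n$ be large, let $\A$ be a cycle decomposition of $K_n$ with no 4-cycle, and let $t_1,\dots,t_N\in[3,n]$ be integers with sum $\binom n2$. Then $\A$ is biembedded with a decomposition into cycles of lengths $t_1,\dots,t_N$. The surface can be chosen orientable whenever $n-\binom n2+|\A|+N$ is even.
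\end{conjecture}

\end{document}
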